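# A short proof that all torsion in chromatic homology has order two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lowrance and Sazdanović proved that all torsion in the chromatic homology of a graph has order two. We give a short, self-contained proof over the integers. It uses no spectral sequence and no earlier theorem about chromatic homology. A single complex over $\mathbb Z[h]$ reduces to one with differential $hM$, where $M$ is an integer matrix. Setting $h=1$ shows that $M$ has free cokernel, and setting $h=2t$ with $t^2=0$ recovers the chromatic complex. We also deduce their results on even and odd Khovanov homology, the latter without its planarity hypothesis.

## 1. Introduction

Let $G=(V,E)$ be a finite graph with ordered edges. Loops and multiple edges are allowed. For $s\subseteq E$ put

$$C_s=\mathbb Z[x_v: v\in V]\big/\big(x_v^2\ \ (v\in V),\ \ x_u-x_v\ \ (uv\in s)\big),\qquad \deg x_v=1 .$$

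This is a tensor product of copies of $\mathbb Z[x]/(x^2)$, one for each component of $(V,s)$. The *chromatic complex* $C(G)$ of Helme-Guizon and Rong [HR] is the *cube complex* of these rings. That is, its $i$-th term is $\bigoplus_{|s|=i}C_s$, and its differential is the sum of the quotient maps $C_s\to C_{s\cup e}$, $e\notin s$, with signs $(-1)^{\#\{f\in s\,:\,f<e\}}$. Its homology is $H(G)=\bigoplus H^{i,j}(G)$, where $j$ is the polynomial degree.

The order of the edges does not matter. Exchanging two consecutive edges is undone by negating the summands whose index contains both.

**Theorem 1** (Lowrance–Sazdanović [LS, Theorem 1.3]). *For every graph $G$, every nonzero torsion element of $H(G)$ has order two.*

**The known proof.** The only earlier proof I know of is that of [LS], which is modeled on Shumakovitch's work on thin links [Sh]. It starts from the two-diagonal theorem of Helme-Guizon, Przytycki and Rong [HPR] and the rational knight move theorem of Chmutov, Chmutov and Rong [CCR]. It excludes odd torsion with a Lee spectral sequence modulo $p$. It then excludes elements of order four by comparing a Turner spectral sequence with the Bockstein spectral sequence, using two further differentials and case analyses of enhanced states. Smaller models of $C(G)$ have since been built by algebraic Morse theory [CS, BCDP]. We do not need them.

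**What is new.** Section 2 gives a complete proof of Theorem 1 that uses none of these ingredients and treats all primes at once. It consists of a substitution, a splitting by two-colorings, and one deletion–contraction induction. The only outside facts are elementary homological algebra. The two-diagonal and knight move theorems, which are inputs in [LS], become consequences.

Sections 3 and 4 are not needed for Theorem 1. They derive the other three theorems in the introduction of [LS], and strengthen the one on odd Khovanov homology.

**Sources of the ideas.** Naot [Na] showed that Khovanov homology can be recovered from a smaller complex over $\mathbb Z[h]$, and Lemma 2 is a graph version of this. Lemma 3 is an integral form of Lee's idempotent argument [Lee], which was applied to graphs in [CCR, LS]. Lemma 4 lifts to $\mathbb Z[h]$ the theorem of Chmutov and Udovina [CU] that reduced chromatic homology lies on one diagonal. For thin knots, an analogous normal form appears in [ILM, Lemma 3.32], and the connection with 2-torsion appears in [KWZ, §9]. None of these results is assumed below.

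## 2. Proof of Theorem 1

Choose a root $r\in V$. Let $K(G)$ be the cube complex of the graded rings

$$K_s=\mathbb Z[h][y_v:v\in V]\big/\big(y_r,\ \ y_v^2-hy_v\ \ (v\in V),\ \ y_u-y_v\ \ (uv\in s)\big),$$

where $\deg h=\deg y_v=1$. The ring $K_s$ is a tensor product over $\mathbb Z[h]$ of copies of $\mathbb Z[h][y]/(y^2-hy)$, one for each component of $(V,s)$ not containing $r$. So $K(G)$ is a bounded complex of finitely generated graded free $\mathbb Z[h]$-modules.

**Lemma 2** ($h=2t$). *The base change of $K(G)$ along $\mathbb Z[h]\to\mathbb Z[t]/(t^2)$, $h\mapsto 2t$, is isomorphic to $C(G)$. The isomorphism preserves degrees if $\deg t=1$.*

*Proof.* Substitute $x_v=t-y_v$. Since $t^2=0$, we have $x_v^2=y_v^2-2ty_v$. The three kinds of relations therefore become $t=x_r$, $x_v^2=0$ and $x_u=x_v$. Eliminating $t$ leaves $C_s$. The substitution does not depend on $s$, so it commutes with the differential. ∎

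**Lemma 3** ($h=1$). *The base change of $K(G)$ along $\mathbb Z[h]\to\mathbb Z$, $h\mapsto1$, has homology $\mathbb Z^b$, concentrated in homological degree $0$. Here $b$ is the number of proper colorings $c\colon V\to\{0,1\}$ with $c(r)=0$.*

*Proof.* Consider all maps $c\colon V\to\{0,1\}$ with $c(r)=0$. Let $E_c$ be the set of edges whose ends have the same color under $c$. Since $\mathbb Z[y]/(y^2-y)=\mathbb Z\times\mathbb Z$, the ring $K_s/(h-1)$ is the ring of integer-valued functions on $\{c: s\subseteq E_c\}$, where $y_v$ is the function $c\mapsto c(v)$. The quotient maps are restrictions of functions.

The complex is therefore a direct sum over $c$. The summand for $c$ has one $\mathbb Z$ for each $s\subseteq E_c$, and is the augmented cochain complex of the simplex with vertex set $E_c$. It is acyclic unless $E_c=\emptyset$, in which case it is $\mathbb Z$ in homological degree $0$. ∎

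For a chain map $\pi\colon X\to Y$, let $\operatorname{Cone}(\pi)$ have terms $X^i\oplus Y^{i-1}$ and differential $(a,a')\mapsto(da,\pi a-da')$. Recall that replacing $X$ and $Y$ by homotopy equivalent complexes does not change the homotopy type of the cone. Indeed, homotopy equivalences $\alpha\colon X'\to X$ and $\beta\colon Y\to Y'$ give maps

$$\operatorname{Cone}(\pi)\leftarrow\operatorname{Cone}(\pi\alpha)\to\operatorname{Cone}(\beta\pi\alpha).$$

These are quasi-isomorphisms by the five lemma, hence homotopy equivalences when the complexes are bounded and free.

**Lemma 4.** *Let $G$ be connected with $n$ vertices. There is a bounded complex $(L,M)$ of finitely generated free abelian groups and a homotopy equivalence of complexes of graded $\mathbb Z[h]$-modules*

$$K(G)\simeq(\mathbb Z[h]\otimes L,\ hM),$$

*where $L^i$ is placed in degree $n-1-i$.*

*Proof.* Call a bounded complex of graded $\mathbb Z[h]$-modules *$n$-diagonal* if its $i$-th term is free on finitely many generators of degree $n-1-i$, for every $i$. The differential of such a complex preserves degree, so its matrix entries are homogeneous of degree one. It thus equals $hM$ for an integer matrix $M$, and $M^2=0$. So it suffices to show that $K(G)$ is homotopy equivalent to an $n$-diagonal complex.

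We induct on $|E|$. If $E=\emptyset$, then $n=1$ and $K(G)=\mathbb Z[h]$. Otherwise, take any edge $e$ and put it first in the order. Separating the sets $s$ according to whether they contain $e$ gives

$$K(G)=\operatorname{Cone}\big(\pi\colon K(G-e)\to K(G/e)\big).$$

Here $\pi$ identifies the variables at the two ends of $e$, and $G/e$ is rooted at the image of $r$. At least one of the following cases applies.

- *$G$ has a loop $e$.* Then $\pi$ is the identity, so $K(G)\simeq0$.

- *$G$ has a non-loop edge $e$ on a cycle.* Then $G-e$ and $G/e$ are connected. By induction we may replace their complexes by an $n$-diagonal $X$ and an $(n-1)$-diagonal $Y$. Both $X^i$ and $Y^{i-1}$ are generated in degree $n-1-i$, so the cone is $n$-diagonal.

- *$G$ is a tree.* Take $e=uv$ with $v\ne r$ a leaf. Since $v$ is isolated in $G-e$,
$$K(G-e)=K(G/e)\oplus(y_v-y_u)K(G/e),$$
and $\pi$ is the projection onto the first summand. So $K(G)$ is homotopy equivalent to the second summand, which is $K(G/e)$ with degrees raised by one. By induction, this is equivalent to an $n$-diagonal complex. ∎

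*Proof of Theorem 1.* Let $G$ be connected, and take $(L,M)$ from Lemma 4. Homotopy equivalences survive any base change.

Set $h=1$. By Lemma 3, $\ker M/ML$ is free. The group $L/\ker M\cong ML$ is also free. Hence $L/ML$ is free, and $ML$ is a direct summand of $L$.

Now set $h=2t$. By Lemma 2, $C(G)$ is homotopy equivalent to $L\oplus tL$ with differential $a+ta'\mapsto 2tMa$. Therefore

$$H(G)\cong\ker M\ \oplus\ t\,(L/2ML),\qquad L/2ML\cong (L/ML)\oplus(ML/2ML).\tag{1}$$

Thus $H(G)$ is a direct sum of copies of $\mathbb Z$ and $\mathbb Z/2$.

In general, $C(G)$ is the tensor product of the complexes of the components of $G$. Direct sums of copies of $\mathbb Z$ and $\mathbb Z/2$ are closed under $\otimes$ and $\operatorname{Tor}$. The Künneth sequence, which splits for free complexes, finishes the proof. ∎

## 3. The homology groups

Formula (1) also shows that the homology of a connected graph is determined by its chromatic polynomial $P_G$. This is [LS, Theorem 1.4].

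**Corollary 5.** *Let $G$ be connected with $n$ vertices. Put $b_0=P_G(2)/2$, and $b_i=0$ for $i\neq0$. There are unique integers $\rho_i$, almost all zero, such that*

$$P_G(1+q)=b_0(1+q)q^{n-1}+(q^2-1)\sum_i(-1)^i\rho_i\,q^{n-2-i}.\tag{2}$$

*In terms of these,*

$$H^{i,n-1-i}(G)\cong\mathbb Z^{\rho_{i-1}+b_i},\qquad H^{i,n-i}(G)\cong\mathbb Z^{\rho_i+b_i}\oplus(\mathbb Z/2)^{\rho_{i-1}},$$

*and all other groups vanish.*

*Proof.* Let $\rho_i$ be the rank of $M\colon L^i\to L^{i+1}$. By Lemma 3, $H^i(L,M)\cong\mathbb Z^{b_i}$, so $\operatorname{rank}L^i=\rho_{i-1}+\rho_i+b_i$. Since $L^i$ has degree $n-1-i$ and $tL^i$ has degree $n-i$, formula (1) gives the stated groups.

Let $k(s)$ be the number of components of $(V,s)$. Comparing the graded Euler characteristics of $C(G)$ and $L\oplus tL$ gives

$$P_G(1+q)=\sum_{s\subseteq E}(-1)^{|s|}(1+q)^{k(s)}=(1+q)\sum_i(-1)^i(\rho_{i-1}+\rho_i+b_i)\,q^{n-1-i}.$$

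This rearranges to (2), which determines the $\rho_i$. ∎

For example, four triangles glued at a vertex have $P_G(1+q)=(q^2-1)q^4(q-1)^3$. So $(\rho_0,\dots,\rho_3)=(1,3,3,1)$, in agreement with the table in [LS, §2.2].

For a disconnected graph, the Künneth formula determines $H(G)$ from the chromatic polynomials of the components. Their product alone is not enough, so connectedness must be understood in [LS, Theorem 1.4]. To see this, compare two disjoint triangles with the graph consisting of an isolated vertex and two triangles sharing a vertex. Both have chromatic polynomial $\lambda^2(\lambda-1)^2(\lambda-2)^2$, but their homologies have total ranks $4$ and $8$.

## 4. Even and odd Khovanov homology

Let $D$ be a link diagram with $c_-$ negative crossings. Its all-$A$ state graph $G$ has a vertex for each circle of the all-$A$ resolution and an edge for each crossing. Let $g$ be the girth of $G$, with $g=\infty$ for a forest.

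**Theorem 6.** *If $i\le g-c_-$, then all torsion in $Kh^{i,j}(D)$ has order two, and $Kh^{i,j}_{\mathrm{odd}}(D)$ is torsion-free.*

This contains Theorems 1.1 and 1.2 of [LS]. Those assume $g\ge2$ and $i\le g-c_--1$, and in the odd case they also assume that $G$ is planar. In the even case the comparison with $H(G)$ used below is known, including the extra degree [HPR, Pr]; see also [SS, §2.3]. We prove it for both theories together.

Let $O(G)$ be the cube complex of the exterior algebras

$$O_s=\Lambda[x_v:v\in V]/(x_u-x_v\ \ (uv\in s)).$$

Complexes of this kind were introduced for hyperplane arrangements by Dancso and Licata [DL].

**Lemma 7.** *The homology of $O(G)$ is free for every graph $G$.*

*Proof.* By the Künneth formula we may assume that $G$ is connected, with $n$ vertices and root $r$. Put $y_v=x_v-x_r$. Then

$$O(G)=\bar O(G)\oplus x_r\wedge\bar O(G),$$

where $\bar O(G)$ is the cube complex of the algebras $\Lambda[y_v:v\in V]/(y_r,\ y_u-y_v\ (uv\in s))$.

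The induction in Lemma 4 used only the one-vertex case, the cone description and the splitting at a leaf. All three hold for $\bar O(G)$, with $\mathbb Z$ in place of $\mathbb Z[h]$. So $\bar O(G)$ is homotopy equivalent to a complex of free abelian groups whose $i$-th term lies entirely in degree $n-1-i$. The differential of this complex preserves degree, so it is zero. ∎

*Proof of Theorem 6.* We recall the two complexes [Kh, ORS], before the homological shift by $-c_-$. For $s\subseteq E$, give the crossings in $s$ the $B$-resolution and the others the $A$-resolution. Take a variable $X_\gamma$ for each resulting circle $\gamma$. The group $W_s$ is $\mathbb Z[X_\gamma]/(X_\gamma^2)$ in the even theory and $\Lambda[X_\gamma]$ in the odd theory.

A merge identifies two variables. A split into circles $\gamma,\gamma'$ renames the old variable $X_\gamma$ and then multiplies by $X_\gamma+X_{\gamma'}$ (even) or by $X_\gamma-X_{\gamma'}$ (odd). These maps are given signs that make all squares anticommute. Call the resulting complex $W$. Write $Q$ for $C(G)$ in the even case and for $O(G)$ in the odd case.

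For $|s|\le g$ we define a map $\iota_s\colon Q_s\to W_s$.

- If $s$ is a forest, adding its edges one at a time only merges circles. So the circles correspond to the components of $(V,s)$, which gives an isomorphism $\iota_s$.

- Otherwise $s$ is a cycle of length $g$. In any order, its first $g-1$ edges merge the circles on the cycle into one, and its last edge splits that circle into two circles $\gamma,\gamma'$. Thus $Q_s=W_s/(X_\gamma-X_{\gamma'})$. Let $\iota_s$ be multiplication by $X_\gamma+X_{\gamma'}$ (even) or by $X_\gamma-X_{\gamma'}$ (odd). This map is well defined and injective, with free cokernel.

The maps $\iota_s$ commute with the edge maps of the two cubes up to signs. Squares anticommute in both cubes, the maps $\iota_s$ are injective, and quotient maps send $1$ to $1$. Hence these sign discrepancies have product $+1$ around every square.

Let $\eta(s)$ be the product of the discrepancies along an increasing path from $\emptyset$ to $s$. It does not depend on the path, since any two orderings of $s$ differ by adjacent transpositions. The maps $\eta(s)\iota_s$ then commute with the differentials up to homological degree $g$. They give an isomorphism $Q^k\to W^k$ for $k<g$, and an injection with free cokernel for $k=g$.

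It follows that for $k\le g$, the cokernels of $d^{k-1}$ in $Q$ and in $W$ differ only by a free summand. In any complex of free abelian groups, $H^k$ and $\operatorname{coker}d^{k-1}$ have the same torsion, because $(\operatorname{coker}d^{k-1})/H^k\cong\operatorname{im}d^k$ is free. So $H^k(W)$ and $H^k(Q)$ have isomorphic torsion for $k\le g$. Now put $k=i+c_-$ and apply Theorem 1 or Lemma 7. ∎
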